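\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}
\theoremstyle{definition}
\newtheorem{EX}[THM]{Example}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sub}{\subseteq}
\renewcommand{\le}{\leqslant}

\title{Trees of tangles by cutting laminar sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We give a direct proof of the tree-of-tangles theorem of Elbracht, Kneip and
Teegen for compatible sequences of structurally submodular separation systems.
The double recursion of their Splinter Lemma is replaced by one explicit
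operation: intersect every separation found so far with both sides of a new one.
\end{abstract}

\section{Introduction}

A tangle locates a highly connected region of a graph by choosing one side of
every separation of small order. Robertson and Seymour showed that the
separations needed to tell different tangles apart can be chosen so that no two
of them cross:

\begin{THM}[\cite{GMX}]\label{thm:RS}
Every finite graph has a tree-decomposition that efficiently distinguishes its
maximal tangles.
\end{THM}

Here `efficiently' means that each pair of tangles is distinguished by a
separation of the least order possible for that pair. Diestel, Hundertmark and
Lemanczyk~\cite{DHL} extended Theorem~\ref{thm:RS} to robust profiles in
lattices of separations with a submodular order function. Diestel, Erde and
Wei{\ss}auer then showed that, for the profiles of a single separation system,
no order function is needed:

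\begin{THM}[{\cite[Theorem~6]{DEW}}]\label{thm:DEW}
Any set of profiles of a structurally submodular separation system $S$ is
distinguished by some nested subset of~$S$.
\end{THM}

Theorem~\ref{thm:DEW} says nothing about efficiency, or about profiles of
different orders. Elbracht, Kneip and Teegen recovered both in the following
common generalisation of Theorems~\ref{thm:RS} and~\ref{thm:DEW}, which is the
subject of this paper:

\begin{restatable}[{\cite[Theorem~1.4]{EKT}}]{THM}{MainThm}\label{thm:main}
Let $\cS=(S_1,\dots,S_n)$ be a compatible sequence of structurally submodular
separation systems in a universe $U$, and let $\cP$ be a robust set of profiles
in~$\cS$. Then some nested subset of $U$ efficiently distinguishes every two
distinguishable profiles in~$\cP$.
\end{restatable}

Their proof is the simplest one known to us. The arguments of
Carmesin~\cite{Car}, of Carmesin and Kurkofka~\cite{CK}, and of von Bergen and
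Diestel~\cite{vBD} all work with submodular order functions. Without such a
function there is an additional difficulty: a nested set that distinguishes some
pairs of profiles need not extend to one that distinguishes all of them
(Example~\ref{ex:needed}). Earlier choices therefore have to be revised, and the
revised separations may cross each other.

In~\cite{EKT} this difficulty is met by the Splinter Lemma, which finds nested
representatives for any family of sets of separations that `splinters'. Its
proof uses the induction hypothesis twice. The first use produces a nested set,
which serves only to identify one separation that is safe to keep. The family is
then restricted to the separations nested with that one, is shown to splinter
still, and is solved afresh. In the algorithmic version~\cite[Section~3]{Alg}
the second recursion appears as a repair phase that uncrosses the revised
separations, and it makes the bound on the running time exponential in the
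number of pairs of tangles.

We show that the revision can be done by a formula, after which nothing needs
repair. Call a set of oriented separations \emph{laminar} if any two distinct
elements $x,y$ of it satisfy $x\le y$, $y\le x$ or $x\le y^*$, where $y^*$ is
the inverse of~$y$. For subsets of a ground set this says that $x$ and $y$ are
comparable or disjoint.

\begin{restatable}[Cutting Lemma]{LEM}{CutLem}\label{lem:cut}
Let $N$ be a laminar subset of a universe $U$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $s\in U$ the set
$N_s:=\{s\}\cup\{\,x\wedge s,\ x\wedge s^*\mid x\in N\,\}$ is nested.
\item Every non-empty set $A\sub U$ that is closed under inverses has an element
$s$ such that, for each $x\in N$, either $x\le s$, or $x\le s^*$, or neither
$x\vee s$ nor $x\vee s^*$ lies in~$A$.
\end{enumerate}
\end{restatable}

To prove Theorem~\ref{thm:main} we go through the pairs of profiles once. A pair
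that is not yet distinguished orients the current nested set $N$, and this makes
$N$ laminar. We choose a separation $s$ for that pair by~(ii) and replace $N$
with~$N_s$. The whole proof uses the induction hypothesis once, makes one
extremal choice, and quotes no other result.

The closest earlier argument is the proof of Theorem~\ref{thm:DEW}
in~\cite{DEW}. From it we take the ideas of orienting $N$ towards two
undistinguished profiles and of replacing a separation by a meet. That proof
exchanges one separation at a time. To do so it minimises over $N$ and $s$
jointly, makes $N$ inclusion-minimal, proves that each element of $N$ is then
needed for exactly one pair of profiles, and selects a minimal element crossing
$s$. Cutting all of $N$ on both sides of $s$ makes these steps unnecessary. The
operation itself is related to the shifting of Diestel and Oum~\cite{DO}.
Part~(ii) is the familiar choice of a separation with fewest crossings, as
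in~\cite{Car,DEW}, and its proof is a special case of that of the fish
lemma~\cite[Lemma~3.2]{ASS}. Compatibility and robustness are used in the same
way as in~\cite[Section~4.4]{EKT}. We bypass the Splinter Lemma rather than
reprove it, and we do not treat the separate canonical theorems of~\cite{EKT}.

Section~\ref{sec:defs} contains the definitions. We prove Lemma~\ref{lem:cut} in
Section~\ref{sec:cut} and Theorem~\ref{thm:main} in Section~\ref{sec:main}. The
last two subsections, which the proof does not need, discuss special cases and
the resulting algorithm.

\section{Separation systems and profiles}\label{sec:defs}

Our notions are those of~\cite{ASS,EKT}. We work with oriented separations
throughout, and so omit the customary arrows.

A \emph{universe} is a finite lattice $U$ with an order-reversing involution
$x\mapsto x^*$. Its elements are \emph{separations}, and $x^*$ is the
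\emph{inverse} of~$x$. Thus $(x\vee y)^*=x^*\wedge y^*$, and $x\le y^*$ is
equivalent to $y\le x^*$. Two separations $x,y$ are \emph{nested} if
\[ x\le y,\qquad y\le x,\qquad x\le y^*\qquad\text{or}\qquad x^*\le y, \]
and otherwise they \emph{cross}. This is unaffected by inverting $x$ or~$y$. A
set is \emph{nested} if no two of its elements cross. The \emph{corners} of $x$
and $y$ are $x\vee y$, $x\vee y^*$, $x^*\vee y$ and $x^*\vee y^*$, each taken up
to inversion. Every corner is nested with both $x$ and~$y$.

A \emph{separation system} in $U$ is a set $S\sub U$ closed under inverses. It
is \emph{structurally submodular} if it contains $x\vee y$ or $x\wedge y$
whenever $x,y\in S$. A \emph{profile} of $S$ is a set $P\sub S$ that contains
exactly one element of $\{x,x^*\}$ for each $x\in S$ and satisfies the following
two conditions, \emph{consistency}\footnote{The exception $y\ne x^*$ follows the
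definition in~\cite{ASS,DEW}. The wording in~\cite{EKT} has no such exception.
Allowing it can only admit more profiles, so our proof covers both conventions.}
and the \emph{profile property}:
\begin{itemize}
\item[(C)] if $x\in P$ and $y\in S$ satisfy $y\le x$ and $y\ne x^*$, then
$y\in P$;
\item[(P)] if $x,y\in P$, then $(x\vee y)^*\notin P$.
\end{itemize}
So the join of two elements of $P$ lies in $P$ whenever it lies in~$S$. Taking
$x=y$ in~(P) shows that $x\ne x^*$ for all $x\in P$.

Let $\cS=(S_1,\dots,S_n)$ be a sequence of separation systems
$S_1\sub\dots\sub S_n$ in~$U$. A \emph{profile in $\cS$} is a profile of
some~$S_i$. The \emph{level} of $x\in S_n$ is the least $i$ with $x\in S_i$. A
separation $x$ \emph{distinguishes} two profiles if one of them contains $x$ and
the other contains~$x^*$. If there is such an $x$, the pair of profiles is
\emph{distinguishable}, and its \emph{level} is the least level of such an~$x$.
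The separations attaining this minimum distinguish the pair \emph{efficiently}.
A set of separations distinguishes a pair (efficiently) if one of its elements
does. Note that both members of a pair of level $j$ are profiles of systems that
include~$S_j$.

The sequence $\cS$ is \emph{compatible} if, whenever $x\in S_i$ and $s\in S_j$
with $i\le j$, at least two corners of $x$ and $s$ lie in $S_i$ or at least
three lie in~$S_j$. For such $x$ and $s$ this gives:
\begin{itemize}
\item[(K)] if neither $x\vee s$ nor $x\vee s^*$ lies in $S_j$, then both
$x^*\vee s$ and $x^*\vee s^*$ lie in~$S_i$.
\end{itemize}
Indeed, the latter two are then the only corners that can lie in~$S_j$.

Finally, a set $\cP$ of profiles in $\cS$ is \emph{robust} if the following
holds for all $P,Q,Q'\in\cP$, all $x\in Q\cap Q'$ with $x^*\in P$, and all $j$
and $s\in S_j$ such that $s$ distinguishes $Q$ and $Q'$ efficiently:
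\begin{itemize}
\item[(R)] if neither $x\vee s$ nor $x\vee s^*$ lies in $S_j$, then $x^*\vee s$
or $x^*\vee s^*$ lies in~$P$.
\end{itemize}

\section{The Cutting Lemma}\label{sec:cut}

Of the four relations that make two separations nested, laminarity allows the
first three. These three survive when both separations are replaced by their
meets with a third one. The fourth need not: among the subsets of
$\{1,2,3,4\}$, with complements as inverses, $\{1,2\}$ and $\{2,3,4\}$ are
nested, but their intersections with $\{1,2,3\}$ cross. This is why we ask for a
laminar set.

\CutLem*

\begin{proof}
(i) Every element of $N_s$ lies below $s$ or below $s^*$, and so is nested
with~$s$. If $a\le s$ and $b\le s^*$, then $a\le b^*$. It remains to compare
$x\wedge t$ with $y\wedge t$ for distinct $x,y\in N$ and $t\in\{s,s^*\}$. If $x$
and $y$ are comparable, so are these meets. Otherwise
$x\wedge t\le x\le y^*\le(y\wedge t)^*$.

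(ii) Choose $s\in A$ so that the set
$D(s):=\{\,y\in N\mid y\le s\text{ or }y\le s^*\,\}$ is maximal. Suppose the
assertion fails for $x\in N$. Then $x\notin D(s)$ and, inverting $s$ if
necessary, $r:=x\vee s\in A$. Consider any $y\in D(s)$. If $y\le s$ or $y\le x$,
then $y\le r$. Otherwise $y\le s^*$, and also $y\le x^*$ by laminarity, as
$x\le y$ would put $x$ in~$D(s)$. In this case $y\le x^*\wedge s^*=r^*$. Hence
$D(r)\supseteq D(s)\cup\{x\}$, contrary to the choice of~$s$.
\end{proof}

\section{Applications of the Cutting Lemma}

\subsection{A short proof of Theorem~\ref{thm:main}}\label{sec:main}

Part~(i) of the lemma keeps our set nested. What we have to check is that no
pair of profiles loses its efficient distinguisher in a cut.

\MainThm*

\begin{proof}
We show by induction on $|I|$ that for every set $I$ of distinguishable pairs
from $\cP$ some nested set efficiently distinguishes all the pairs in~$I$. For
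$I=\emptyset$ take the empty set. Otherwise let $\{Q,Q'\}\in I$ have maximum
level, $j$ say, and let $N$ be a nested set for the other pairs in~$I$. Deleting
unneeded elements, we may assume that $N\sub S_j$. If an element of $N$
distinguishes $Q$ and $Q'$, it does so efficiently and we are done. If not, we
can invert elements of $N$ so that $N\sub Q\cap Q'$. Then $N$ is laminar,
since~(C) rules out $x^*\le y$ for distinct $x,y\in Q$.

Let $A$ be the set of separations in $S_j$ that distinguish $Q$ and $Q'$, and
take $s\in A$ from Lemma~\ref{lem:cut}(ii). The set $N_s$ is nested, and its
element $s$ distinguishes $Q$ and $Q'$ efficiently. Let $\{P,P'\}$ be any other
pair in $I$, of level $i\le j$ say. Pick $x\in N\cap S_i$ distinguishing it,
with $x^*\in P$ and $x\in P'$ say. We need an element of $N_s\cap S_i$ that
distinguishes $P$ and~$P'$.

If $x\le s$ or $x\le s^*$, then $x$ itself lies in~$N_s$. So assume not. Neither
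$s$ nor $s^*$ equals $x^*$, as $x\notin A$, and so neither lies below $x$,
as~(C) would put it into both $Q$ and~$Q'$. Thus $x$ and $s$ cross. In
particular their corners differ from $x,x^*,s,s^*$, so the exception in~(C) does
not arise below.

If $x\vee s$ were in $S_j$, then the one of $Q,Q'$ that contains $s$ would
contain $x\vee s$ by~(P), and the other would contain $(x\vee s)^*\le s^*$
by~(C). This would give $x\vee s\in A$, contrary to the choice of~$s$. Hence
$x\vee s\notin S_j$, and likewise $x\vee s^*\notin S_j$. By~(R) and~(K) there is
now a $t\in\{s,s^*\}$ with $x^*\vee t\in P\cap S_i$. Its inverse
$x\wedge t^*\le x$ lies in $P'$ by~(C). So $x\wedge t^*\in N_s\cap S_i$
distinguishes $P$ and~$P'$.
\end{proof}

\subsection{Single separation systems and graphs}

The hypotheses of Theorem~\ref{thm:main} entered the proof only through~(K)
and~(R). Both are quickly checked in the settings of the two older theorems.

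For Theorem~\ref{thm:DEW} take $\cS=(S)$. If $x,s\in S$ and neither $x\vee s$
nor $x\vee s^*$ lies in $S$, then $x\wedge s$ and $x\wedge s^*$ do, and so do
their inverses. This is~(K). A profile containing $x^*$ also contains some
$t\in\{s,s^*\}$, and hence $x^*\vee t$ by~(P). This is~(R). Already in this
setting, earlier choices may have to be revised:

\begin{EX}\label{ex:needed}
Let $U$ consist of the subsets of $\{1,2,3,4\}$, and let $S$ consist of
$\emptyset$, $\{1\}$, $\{4\}$, $\{1,2\}$, $\{1,4\}$ and their complements. Then
$S$ is structurally submodular, and $P_v:=\{x\in S\mid v\notin x\}$ is a profile
for each~$v$. The laminar set $N=\{\{1\},\{1,4\}\}$ distinguishes all pairs of
these profiles except $\{P_2,P_3\}$. That pair is distinguished only by
$s=\{1,2\}$ and its inverse, which cross $\{1,4\}$. So no nested superset of $N$
distinguishes all pairs, whereas $N_s=\{\emptyset,\{1\},\{4\},\{1,2\}\}$ does.
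\end{EX}

For Theorem~\ref{thm:RS} let $S_k$ consist of the separations $(X,Y)$ of a graph
$G$ whose order $|X\cap Y|$ is less than~$k$. Tangles of order $k$ are profiles
of $S_k$, and nested sets of separations are induced by
tree-decompositions~\cite{DHL,GMX}. Suppose that $s\in S_j$ and that neither
$x\vee s$ nor $x\vee s^*$ lies in~$S_j$. By submodularity of the order,
$x\wedge s$ and $x\wedge s^*$ have smaller order than $x$, which gives~(K). The
subgraphs induced by the first sides of $x^*$, $x\wedge s$ and $x\wedge s^*$
have union $G$, so no tangle contains all three. This gives~(R). Here the last
case of our proof would even contradict the efficiency of~$x$. For graphs,
therefore, no needed separation is ever cut, and the proof reduces to Carmesin's
greedy construction~\cite{Car}.

\subsection{Constructing the nested set}

Since there is no second recursion, the proof is a polynomial algorithm as it
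stands. By an \emph{operation} we mean a join, meet, inversion or comparison
in~$U$, or a test of membership in some $S_i$ or in a profile. Unlike~\cite{Alg},
we assume that the profiles are known completely.

\begin{PROP}
In the setting of Theorem~\ref{thm:main}, suppose that $m$ distinguishable pairs
are given, each with its level and an efficient distinguisher. Then a nested set
that efficiently distinguishes these pairs can be found with $O(m^3)$
operations, replacing a separation by a corner at most $\binom m2$ times.
\end{PROP}

\begin{proof}
Treat the pairs in order of level, storing one separation for each pair treated.
Suppose that $k$ pairs have been treated. If a stored separation distinguishes
the next pair, store it for that pair too. Otherwise orient the stored
separations as in the proof above and let $s$ be the given distinguisher. While
some $x$ violates Lemma~\ref{lem:cut}(ii), replace $s$ by one of $x\vee s$ and
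$x\vee s^*$ that lies in~$A$. Each search for $x$ takes $O(k)$ operations, and
the proof of the lemma shows that each replacement enlarges~$D(s)$. Finally
store $s$, and replace each earlier entry outside $D(s)$ by the meet that the
proof above provides for its pair. This makes at most $k$ replacements and
$O(k^2+1)$ operations in all. Summing over $k<m$ gives the result.
\end{proof}

\end{document}
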